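\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,cite,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mais}{\mathsf{mais}}
\newcommand{\minrank}{\mathsf{minrk}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gs}{\mathcal{G}_\mathrm{s}}
\newcommand{\GA}{G_\mathrm{A}}
\newcommand{\GB}{G_\mathrm{B}}

\begin{document}

\title{A Short Proof of the Optimal Index Codelengths\\ for Five or Fewer Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In unicast index coding, a directed graph records which messages each receiver knows, and the order of a maximum acyclic induced subgraph (MAIS) bounds the codelength from below. Ong proved that scalar linear codes meet this bound over every alphabet when a MAIS omits at most two vertices. He also proved that they meet it for all graphs on at most five vertices, apart from 28 graphs whose optimal codelength is $5/2$. His proofs use a case analysis of intersecting paths and a catalogue of five-vertex configurations. This paper gives short, self-contained proofs of these results in full. Two counts replace the case analyses. First, $2n$ arcs can fit into $n$ pairs of vertices only if every arc has its reverse. Second, a graph with at most five edges is 3-colourable. The exceptional graphs turn out to be subgraphs of a single graph, and one converse and one coding scheme serve them all.
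\end{abstract}

\begin{IEEEkeywords}
Index coding, finite-length codes, feedback vertex set, interference alignment
\end{IEEEkeywords}

\section{Introduction}

In index coding~\cite{birk,baryossef}, a sender broadcasts one codeword to several receivers, each of which wants one message and already holds some of the others. The problem is to make the codeword as short as possible. Arbabjolfaei et al.~\cite{arbab} solved all unicast instances with at most five receivers in the limit of large alphabets, with the help of a computer. Ong~\cite{ong} then showed that linear codes over small alphabets attain the optimal codelengths of these instances.

Ong's proof has two long parts. The first treats graphs that become acyclic when two vertices are deleted. If such a graph needs both deletions but has no two disjoint cycles, a three-case study of the paths attached to a cycle produces a subgraph on which a special code can be built. The second part treats five-vertex graphs whose acyclic sets have at most two vertices, and works through some thirty configurations.

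In this paper, we replace the first part by an induction that ends at a triangle, and the second by a dichotomy on a shortest path. The proofs use no earlier coding theorem, no structure theorem for directed graphs, and no computation.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:related} reviews earlier work and identifies the ideas taken from it. Sections~\ref{sec:two} and~\ref{sec:five} treat the two classes of graphs.

\section{Definitions and Notation}\label{sec:def}

\subsection{Side-information graphs}

An instance is a loopless directed graph $G$ on a set $V$ of $n\ge1$ vertices. The messages $X_i$, $i\in V$, are independent and uniform over an alphabet $\mathcal X$ of size $q\ge2$. Receiver~$i$ wants $X_i$, and it knows $X_j$ when $i\to j$ is an arc, that is, when $j$ lies in the out-neighbourhood $N^+(i)$. We write $\bm X_S$ for the messages indexed by $S\subseteq V$.

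An \emph{edge} $i\leftrightarrow j$ of $G$ is a pair of opposite arcs, and a \emph{triangle} is a set of three vertices joined pairwise by edges. Cycles are directed, and an edge is a cycle of length two. Let $\mais(G)$ be the largest order of an acyclic induced subgraph. Then $\tau(G)=n-\mais(G)$ is the least number of vertices meeting all cycles. Every nonempty acyclic graph has a \emph{sink}, a vertex of out-degree zero.

\subsection{Codes and codelengths}

\begin{definition}
An \emph{index code} is a map $\phi:\mathcal X^n\to\mathcal Y^p$, with $\mathcal Y$ finite, together with decoders that recover each $X_i$ from $Y=\phi(\bm X_V)$ and $\bm X_{N^+(i)}$. Its \emph{length} is $\ell=p\log_q|\mathcal Y|$. The least length is $r_q(G)$, and $r(G)=\inf_{q\ge2}r_q(G)$.
\end{definition}

In~\cite{ong} the alphabet size is written as $m^t$ with $m\ge2$ and $t\ge1$, which also ranges over all integers $q\ge2$.

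A code is \emph{scalar linear over $\Z_q$} if $\mathcal X=\mathcal Y=\Z_q$ and the encoder and decoders are linear. It is \emph{vector linear over $\Z_s$} if the same holds with $\mathcal X=\Z_s^t$ and $\mathcal Y=\Z_s$.

A binary $V\times V$ matrix \emph{fits} $G$ if its diagonal entries are 1 and its other nonzero entries lie at arcs of $G$. The least rank of such a matrix over $\Z_2$ is $\minrank(G)$.

\section{Related Results and Contributions}\label{sec:related}

\subsection{Known lower bounds}

The MAIS bound is due to Bar-Yossef et al.~\cite{baryossef}. Blasiak, Kleinberg, and Lubetzky~\cite{bkl} obtained stronger bounds from the submodularity of entropy. We include proofs of the standard facts that we need.

\begin{lemma}\label{lem:h}
Given a code of length $\ell$, put $h(S)=H(Y\mid\bm X_{V\setminus S})$, with entropy to base $q$.
\begin{enumerate}
\item[(a)] The function $h$ is nondecreasing and submodular, with $h(\emptyset)=0$ and $h(V)\le\ell$.
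\item[(b)] If $i\notin S$ has no out-neighbour in $S$, then $h(S\cup\{i\})=h(S)+1$.
\item[(c)] If $S$ is acyclic, then $h(S)=|S|$. Hence $\ell\ge\mais(G)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Submodularity follows from that of joint entropy, because $h(S)=H(Y,\bm X_{V\setminus S})-|V\setminus S|$. The rest of (a) is immediate. In (b), let $W=V\setminus(S\cup\{i\})$. Since $Y$ and $\bm X_W$ determine $X_i$,
\[
H(Y\mid\bm X_W)=H(X_i,Y\mid\bm X_W)=1+h(S).
\]
For (c), remove sinks from $S$ one at a time and use (b).
\end{IEEEproof}

\begin{lemma}\label{lem:tight}
Suppose that, for every $q\ge2$, $G$ has a scalar linear code over $\Z_q$ of length at most $\mais(G)$. Then, for every $q\ge2$,
\begin{equation}\label{eq:tight}
r(G)=r_q(G)=\minrank(G)=\mais(G).
\end{equation}
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:h}(c), only the minrank needs comment. For $q=2$, decoder~$i$ expresses $X_i$ plus a sum of known messages as a combination of the transmitted symbols. The coefficient vectors of these $n$ expressions form a matrix that fits $G$ and has rank at most $\mais(G)$. Conversely, the principal submatrix of a fitting matrix on an acyclic set is triangular in a suitable order, with unit diagonal.
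\end{IEEEproof}

\subsection{Known results for $\tau(G)\le2$}

The closest earlier proof is that of Byrne and Calderini~\cite[Sec.~IV]{byrne}. They contract arcs leaving vertices of out-degree one, and apply a maximum distance separable code once all out-degrees are at least two. Their proof is simpler than Ong's, but its last step assumes a field with more than $n$ elements. It therefore does not give the small alphabets needed here. We use their contraction, which is also a classical reduction for feedback vertex sets~\cite{levy}.

The minimal directed graphs in which no vertex meets all cycles are known. Thomassen~\cite{thomassen87} derives their characterisation from a theorem on 2-connected digraphs without two disjoint cycles. We claim no new structural result of this kind, and use none. The device of showing that the ends of every arc in a minimal graph have a common in-neighbour goes back to~\cite{thomassen83}.

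\subsection{Known results for codelength two}

Blasiak et al.~\cite{bkl} characterised the instances with $r(G)=2$ by excluding \emph{almost alternating cycles}. Maleki, Cadambe, and Jafar~\cite{maleki} obtained the criterion through interference alignment, and we use the language of alignment graphs and internal conflicts from~\cite{jafar}. These constructions allow the alphabet to grow with the instance. Dau, Skachek, and Chee~\cite{dau} showed that binary linear codes of length two correspond to \emph{fair 3-colourings} of the complement of $G$. The alignment graph and the three-colour code in Appendix~\ref{app:five} are taken from these works.

\subsection{Contributions of this paper}

Theorems~\ref{thm:two}--\ref{thm:special} below are Theorems~1--3 of~\cite{ong}. The contribution is their proof, which rests on the following points.
\begin{enumerate}
\item (Section~\ref{sec:two}) When no contraction or arc deletion is available, counting arcs produces a triangle. A triangle saves two symbols over any alphabet, so no large field is needed.
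\item (Section~\ref{sec:five}) With five receivers, the colouring needed for a code of length two has at most five constraints, so three colours suffice. Moreover, a shortest internal conflict involves distinct receivers, so it has only one possible shape. That shape accounts for all the exceptional graphs.
\end{enumerate}

\section{Graphs with $\mais(G)\ge n-2$}\label{sec:two}

\subsection{Main result}

\begin{theorem}\label{thm:two}
If $\mais(G)\ge n-2$, then \eqref{eq:tight} holds for every $q\ge2$, and a scalar linear code over $\Z_q$ is optimal.
\end{theorem}

\begin{IEEEproof}
In this proof only, we allow loops and the empty graph. A loop is a cycle, and it represents a receiver that already knows its own message. By Lemma~\ref{lem:tight}, it suffices to prove the following.

\smallskip
\emph{If $k\in\{0,1,2\}$ and $\tau(G)\ge k$, then $G$ has a scalar linear code over $\Z_q$ with at most $n-k$ symbols.}
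\smallskip

We use induction on the number of vertices plus the number of arcs. If $k=0$, send every message. Otherwise $G$ is nonempty, and one of three cases applies.

\emph{1) Some vertex $v$ has a loop.} Receiver~$v$ needs nothing, and $\tau(G-v)\ge k-1$. Use a code for $G-v$ with at most $(n-1)-(k-1)$ symbols.

\emph{2) There is no loop, and some $v$ has out-degree at most one.} If $N^+(v)=\emptyset$, send $X_v$ and put $G'=G-v$. If $N^+(v)=\{w\}$, send $X_v-X_w$, and form $G'$ from $G-v$ by adding an arc $u\to w$ for every arc $u\to v$ of $G$. This arc is a loop when $u=w$.

Receiver~$v$ can now decode, and every other receiver can compute its side information in $G'$. Each cycle of $G$ becomes a cycle of $G'$ on skipping $v$, so $\tau(G')\ge k$. Also, $G'$ has no more arcs than $G$. A code for $G'$ with at most $n-1-k$ symbols finishes the transmission.

\emph{3) There is no loop, and all out-degrees are at least two.} Apply Lemma~\ref{lem:triangle} below. If $\tau(G-e)\ge2$ for some arc $e$, use the code for $G-e$. Otherwise $G$ has a triangle. Send the sum of its three messages, and send the other $n-3$ messages uncoded. This takes $n-2\le n-k$ symbols.
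\end{IEEEproof}

\subsection{Existence of a triangle}

\begin{lemma}\label{lem:triangle}
Let $G$ be nonempty and loopless, with all out-degrees at least two. If $\tau(G-e)\le1$ for every arc $e$, then $G$ contains a triangle.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:triangle}.
\end{IEEEproof}

\section{Graphs with at Most Five Vertices}\label{sec:five}

We first recall the exceptional family of~\cite[Fig.~2]{ong}. Let $P$ be the path $1\leftrightarrow2\leftrightarrow3\leftrightarrow4\leftrightarrow5$.
\begin{itemize}
\item $\GA$ consists of $P$, the cycle $1\to3\to5\to1$, and the optional arcs $1\to4$, $2\to4$, $2\to5$.
\item $\GB$ consists of $P$, the edge $1\leftrightarrow5$, and the optional arcs $1\to3$, $3\to5$, $1\to4$, $2\to4$, $2\to5$.
\end{itemize}
The family $\Gs$ consists, up to isomorphism, of the graphs obtained from $\GA$ or $\GB$ by deleting any set of optional arcs. It has $8+20=28$ members~\cite{ong}, although we do not use this count.

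Observe that $\GA$ is $\GB$ with the arc $1\to5$ deleted, and that $\GB$ lacks exactly the five arcs
\begin{equation}\label{eq:missing}
3\to1,\quad 5\to3,\quad 5\to2,\quad 4\to2,\quad 4\to1.
\end{equation}
These are drawn in Figure~\ref{fig:missing}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,v/.style={draw,circle,inner sep=2pt}]
\node[v,label=left:{$v_0$}] (a) at (0,0) {3};
\node[v,label=above:{$v_1$}] (b) at (2,0) {2};
\node[v,label=right:{$v_2$}] (c) at (4,0) {1};
\node[v,label=above:{$w_1$}] (d) at (1,1) {5};
\node[v,label=above:{$w_2$}] (e) at (3,1) {4};
\draw[->] (d) -- (a);
\draw[->] (d) -- (b);
\draw[->] (e) -- (b);
\draw[->] (e) -- (c);
\draw[->] (a) to[bend right=25] (c);
\end{tikzpicture}
\caption{The five arcs \emph{absent} from $\GB$. The labels $v_j$ and $w_j$ are those of Appendix~\ref{app:five}.}
\label{fig:missing}
\end{figure}

\begin{theorem}\label{thm:five}
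If $n\le5$ and $G\notin\Gs$, then \eqref{eq:tight} holds for every $q\ge2$, and a scalar linear code over $\Z_q$ is optimal.
\end{theorem}

\begin{theorem}\label{thm:special}
If $G\in\Gs$, then $\mais(G)=2$ and $r(G)=5/2$. For every integer $s\ge2$ we have $r_{s^2}(G)=5/2$, and a vector linear code over $\Z_s$ is optimal.
\end{theorem}

Taking $s=m^k$ gives the form stated in~\cite{ong}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:five}]
If $\mais(G)=1$, every two vertices are joined by an edge, and the sum of all messages is a code of length one. If $\mais(G)\ge n-2$, Theorem~\ref{thm:two} applies. This leaves $n=5$ and $\mais(G)=2$, where the next two lemmas give a scalar linear code of length two. Lemma~\ref{lem:tight} completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:dichotomy}
Let $n=5$ and $\mais(G)=2$. Then $G$ has a scalar linear code of length two over every $\Z_q$, or $G$ is isomorphic to a spanning subgraph of $\GB$.
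\end{lemma}

\begin{lemma}\label{lem:family}
Up to isomorphism, $\Gs$ is the set of spanning subgraphs $G$ of $\GB$ with $\mais(G)=2$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:five}, and Theorem~\ref{thm:special} is proved in Appendix~\ref{app:special}.

\begin{remark}
Let $G\in\Gs$. A code of length $5/2$ has $|\mathcal Y|^p=q^{5/2}$, which forces $q$ to be a square. So the smallest alphabet attaining $r(G)$ has size four. If we require $\mathcal Y=\mathcal X$, the length is an integer and hence at least three. This is attained by $(X_1+X_2,\,X_3+X_4,\,X_5)$. We thus recover \cite[Theorem~4]{ong} without computing the chromatic number of a confusion graph. As in~\cite{ong}, the value of $r_q(G)$ for general nonsquare $q$ is left undetermined.
\end{remark}

\section{Conclusion}

We have reproved Ong's results for graphs with $\tau(G)\le2$ and for graphs with at most five vertices, for all the alphabets that they cover. In the first class, an optimal code is found by deleting and contracting until at most one triangle is needed. In the second, the remaining graphs are served by the differences of three sums, unless their complement contains the five arcs of Figure~\ref{fig:missing}. In that case the optimal codelength is $5/2$.

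\appendices

\section{Proof of Lemma~\ref{lem:triangle}}\label{app:triangle}

Note that $n\ge3$. Take any arc $e=(u\to v)$, and choose a vertex $w$ such that $G-e-w$ is acyclic. This graph has a sink. Deleting $e$ and $w$ lowers the out-degree of each vertex other than $u$ by at most one. So the sink is $u$, and $N^+(u)=\{v,w\}$. Moreover, $G-\{u,w\}$ is acyclic, being a subgraph of $G-e-w$.

Since $e$ was arbitrary, every out-degree is exactly two. Also, $G-\{u,w\}$ is acyclic for \emph{every} arc $u\to w$, as we see by taking $e$ to be the other arc leaving $u$. A sink $z$ of $G-\{u,w\}$ satisfies $N^+(z)=\{u,w\}$.

Thus each of the $2n$ arcs has both ends in one of the $n$ pairs $N^+(z)$, $z\in V$. A pair carries at most two arcs, so each of these pairs carries exactly two. Hence every $N^+(z)$ is an edge and every arc has its reverse. For any $z$, the set $\{z\}\cup N^+(z)$ is a triangle. \hfill$\blacksquare$

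\section{Proofs of Lemmas~\ref{lem:dichotomy} and~\ref{lem:family}}\label{app:five}

\subsection{Proof of Lemma~\ref{lem:dichotomy}}

Let $U_i=V\setminus(\{i\}\cup N^+(i))$ index the messages that receiver~$i$ neither wants nor knows. The \emph{alignment graph} is the undirected graph on $V$ in which two vertices are adjacent when they lie in a common set $U_i$. Each nonempty $U_i$ lies within one of its components. An \emph{internal conflict} is a pair $(i,j)$ in the same component with $j\in U_i$.

\emph{1) There is no internal conflict.} Form an undirected graph whose vertices are the components. For each $i$ with $U_i\ne\emptyset$, join the component of $i$ to the component containing $U_i$. This graph has no loop and at most five edges. It is therefore 3-colourable, since a minimal graph that is not 3-colourable has all degrees at least three, and so has at least four vertices and six edges.

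Give each message the colour of its component, and let $T_1,T_2,T_3$ be the sums of the messages of each colour. Send
\[
T_1-T_3\quad\text{and}\quad T_2-T_3,
\]
which reveal all the differences $T_a-T_c$. Suppose that $i$ has colour $a$. At most one colour occurs on $U_i$, and it is not $a$. Choose a colour $c\ne a$ that does not occur on $U_i$. Then $T_a-T_c$ is $X_i$ plus a signed sum of messages known to receiver~$i$, so that receiver can decode.

\emph{2) There is an internal conflict.} Choose one whose two vertices are at the least distance $d\ge1$ in the alignment graph. Let $v_0,\dots,v_d$ be a shortest path between them, with $v_d\in U_{v_0}$. For $1\le j\le d$, choose $w_j$ with $v_{j-1},v_j\in U_{w_j}$.

The $2d+1$ vertices $v_0,\dots,v_d,w_1,\dots,w_d$ are distinct. Indeed, if $w_j=w_l$ with $j<l$, then $v_{j-1}$ and $v_l$ are adjacent, which shortens the path. If $w_j=v_l$, then $l\notin\{j-1,j\}$, because $w_j\notin U_{w_j}$. Both $(v_l,v_{j-1})$ and $(v_l,v_j)$ are then internal conflicts, and the nearer of the two has distance less than $d$.

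Hence $2d+1\le5$. If $d=1$, then $w_1$ has no arc to $v_0$ or $v_1$, and $v_0$ has no arc to $v_1$. These three vertices are acyclic, contrary to $\mais(G)=2$. So $d=2$. Relabel $(v_0,v_1,v_2,w_1,w_2)$ as $(3,2,1,5,4)$. Then $G$ lacks all the arcs in~\eqref{eq:missing}, so it is a spanning subgraph of $\GB$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:family}}

Let $G$ be a spanning subgraph of $\GB$. The set $\{1,3\}$ is acyclic, so $\mais(G)=2$ exactly when every triple contains a cycle of $G$. By~\eqref{eq:missing}, the only cycles of $\GB$ within
\[
\{1,2,4\},\quad\{2,3,5\},\quad\{1,3,4\},\quad\{2,4,5\}
\]
are, respectively, the four edges of $P$. The only cycles within $\{1,3,5\}$ are $1\leftrightarrow5$ and $1\to3\to5\to1$. The other five triples are consecutive modulo five, and each contains an edge of $P$.

So $\mais(G)=2$ exactly when $G$ contains $P$ and one of the two cycles on $\{1,3,5\}$. Such a graph arises by deleting optional arcs from $\GB$ if it contains $1\to5$, and from $\GA$ if it does not. Conversely, every graph arising in this way is a subgraph of $\GB$ that contains $P$ and one of the two cycles. \hfill$\blacksquare$

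\section{Proof of Theorem~\ref{thm:special}}\label{app:special}

By Lemma~\ref{lem:family}, $\mais(G)=2$, and we may assume that $P\subseteq G\subseteq\GB$.

\emph{(Achievability):} The sets
\[
\{1,2\},\quad\{3,4\},\quad\{4,5\},\quad\{1,2,3,5\}
\]
cover every vertex exactly twice. Ong uses this cover for the subgraphs of $\GA$, and Theorem~\ref{thm:two} makes it work for all of $\Gs$. View each message as a pair of symbols in $\Z_s$, and assign one symbol to each set containing its vertex. The first three sets are edges, and each needs one transmitted sum. The last set induces a four-vertex graph with MAIS of order two, so it needs two transmissions by Theorem~\ref{thm:two}. These five symbols of $\Z_s$ form a vector linear code of length $5/2$.

\emph{(Lower bound):} This is the shortest nontrivial case of the almost-alternating-cycle bound~\cite{bkl,maleki}. Take any code of length $\ell$ over any alphabet. By~\eqref{eq:missing}, receiver~4 knows neither $X_1$ nor $X_2$, receiver~5 knows neither $X_2$ nor $X_3$, and $\{1,3\}$ is acyclic. Lemma~\ref{lem:h} gives
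\begin{align*}
2\ell&\ge h(\{1,2,4\})+h(\{2,3,5\})\\
&=h(\{1,2\})+h(\{2,3\})+2\\
&\ge h(\{1,2,3\})+h(\{2\})+2\\
&\ge h(\{1,3\})+h(\{2\})+2=5.
\end{align*}
Hence $r_q(G)\ge5/2$ for every $q$, and $r(G)=r_{s^2}(G)=5/2$. \hfill$\blacksquare$

\end{document}
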